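\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\def\E{\mathbf{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ra{\Rightarrow}
\def\e{\varepsilon}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\re{{\rm e}}
\def\rO{{\rm O}}
\def\ro{{\rm o}}
\def\rd{{\rm d}}
\def\PD{{\rm PD}}
\def\tD{\widetilde D}

\begin{document}
\title{The Poisson--Dirichlet Law on Arbitrary Combinatorial Assemblies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{{\it AMS} 2020 {\it subject classification.} Primary
60C05; secondary 05A16, 60F05, 40E05.}

\begin{abstract}
We study the large components of a random assembly whose parameters
are fixed but otherwise arbitrary. If the normalized size of the
largest component has a limit law at all, then the ordered sequence
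of all the sizes converges to a Poisson--Dirichlet law. If the limit
is nondegenerate, the assembly must satisfy the logarithmic condition
in the Ces\`aro sense. Conversely, this averaged condition alone
gives the Poisson--Dirichlet limit for almost all orders. For all
orders, we find necessary and sufficient conditions whenever the
normalized parameters stay away from zero on a set of positive lower
density. This decides when the largest component has a nondegenerate
limit law for all weakly logarithmic assemblies and for permutations
with cycle lengths in an arbitrary set.
\end{abstract}

\section{Introduction}

E.~Manstavi\v cius \cite{EM} showed that the small components of a
random assembly can be approximated by independent variables even if
the logarithmic condition is relaxed to a pair of inequalities.
Commenting on that paper, A.D.~Barbour and B.~Nietlispach \cite{BN}
remarked that, for the largest components, {\it some form of
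convergence to a $\theta$ seems necessary}. Behind the remark lies
the converse problem of the theory of logarithmic structures
\cite{ABT}. Which assemblies have a limit law for their large
components, and which laws can occur? The purpose of the present
paper is to treat these questions without assuming any regularity of
the basic parameters.

We begin with the definitions. An {\it assembly} $\sigma$ of order
$n$ is a partition of an $n$-set into blocks, called {\it
components}, in which every block of size $j$ carries one of
$m_j\geq0$ structures. Let $k_j(\sigma)$ count the components of size
$j$, and let $\bar k(\sigma)=(k_1(\sigma),\dots,k_n(\sigma))$. Given
weights $w_j\geq0$, choose $\sigma$ with probability $\mu_n$
proportional to $\prod_j w_j^{k_j(\sigma)}$. Put
$\lambda_j=m_jw_j/j!$ and define $D_n$ by the formal identity
\[
 D(z):=\exp\bigg\{\sum_{j\geq1}\lambda_jz^j\bigg\}=\sum_{n\geq0}D_nz^n.
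\]
With $\ell(\bar s)=s_1+2s_2+\cdots+ns_n$, we then have
\begin{equation}
 \mu_n\big(\bar k(\sigma)=\bar s\big)
 =\frac{{\bf1}\{\ell(\bar s)=n\}}{D_n}
 \prod_{j\leq n}\frac{\lambda_j^{s_j}}{s_j!},\qquad \bar s\in\Z_+^n.
 \label{law}
\end{equation}
This is the law of independent Poisson variables with means
$\lambda_j$, conditioned on $\ell=n$. It is unchanged if $\lambda_j$
is replaced by $\lambda_ju^j$, $u>0$.

Throughout, $\lambda_j\geq0$ is an arbitrary sequence that does not
depend on $n$. We suppose that $\{j:\lambda_j>0\}$ has greatest
common divisor 1, since otherwise all sizes can be divided by it.
Thus $D_n>0$ for all large $n$. Let $\rho\in[0,\infty]$ be the radius
of convergence of $D(z)$. If $0<\rho<\infty$, set
\[
 d_j=j\lambda_j\rho^j,\qquad
 G(x)=\exp\bigg\{\sum_{j\leq x}\frac{d_j}{j}\bigg\},\quad x\geq0 .
\]
The assembly is {\it logarithmic} \cite{ABT} if $d_j\to\theta>0$. It
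is {\it weakly logarithmic} \cite{EM} if
$0<\theta'\leq d_j\leq\theta''$ for all $j$.

Let $\bar V_n=(V_{n1},V_{n2},\dots)$ list the component sizes divided
by $n$, in nonincreasing order and followed by zeros. This is a
random element of
\[
 \nabla=\{v=(v_1,v_2,\dots):\ v_1\geq v_2\geq\cdots\geq0,\
 v_1+v_2+\cdots\leq1\}.
\]
The product topology makes $\nabla$ compact. It coincides with the
topology of the supremum distance, because $v_i\leq1/i$. For
$0<\theta<\infty$, let $\beta,\beta_1,\beta_2,\dots$ be independent
with density $\theta(1-u)^{\theta-1}$ on $(0,1)$. The {\it
Poisson--Dirichlet law} $\PD(\theta)$ is the law of the nonincreasing
rearrangement of
$\beta_1,\,(1-\beta_1)\beta_2,\,(1-\beta_1)(1-\beta_2)\beta_3,\dots$.
We let $\PD(0)$ and $\PD(\infty)$ be the unit masses at
$(1,0,0,\dots)$ and $(0,0,\dots)$. Convergence in distribution is
denoted by $\Ra$.

Many sufficient conditions for $\bar V_n\Ra\PD(\theta)$ are known.
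Uniform permutations were treated by J.F.C.~Kingman \cite{Ki} and by
A.M.~Vershik and A.A.~Shmidt \cite{VS}. J.~Hansen \cite{H} imposed
analytic conditions on $D(z)$. For the case $d_j\to\theta$, see
\cite{ABT} and \cite{EU}. In the quasi-logarithmic structures of
\cite{BN}, the averages of $d_j$ over all blocks of a fixed large
length are uniformly close to $\theta$, and an arithmetic condition
is placed on the pairs of indices at which $d_j$ is not small.
Permutations with cycle lengths in a set $A$ of density $\theta$, a
case going back to E.A.~Bender \cite{Be}, were studied by
A.L.~Yakymiv \cite{Y1}, \cite{Y2} under further assumptions on $A$. A
typical one is that $|\{j\leq n:\ j\in A,\ m-j\in A\}|\sim\theta^2n$
uniformly in $n\leq m\leq Cn$. The customary division into
convergent, logarithmic and expansive structures (see \cite{Gr})
presupposes regular variation of the parameters. We know of no
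earlier result that derives regularity of $\lambda_j$ from the
existence of a limit law for the large components.

Our main result does this. Let $\E_n$ be the expectation under
$\mu_n$, and let
\[
 q_n=\E_n\sum_{i\geq1}V_{ni}^2
\]
be the probability that two independently and uniformly chosen points
lie in the same component.

\begin{thm}\label{T1}
For an arbitrary assembly, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $V_{n1}$ has a limit law;
\item[$(ii)$] the sequence $q_n$ converges;
\item[$(iii)$] $\bar V_n\Ra\PD(\theta)$ for some $\theta\in[0,\infty]$.
\end{itemize}
If they hold, then $q_n\to1/(1+\theta)$. If, moreover,
$0<\theta<\infty$, then $0<\rho<\infty$ and
\begin{equation}
 \sum_{j\leq x}d_j\sim\theta x,\qquad x\to\infty. \label{C}
\end{equation}
\end{thm}

Thus every assembly whose largest component has a nondegenerate limit
law is logarithmic in the Ces\`aro sense. We next show that this is
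the right condition. Assume that
\begin{equation}
 \cS:=\{j:\ d_j\geq c_0\}\ \text{ has positive lower density for
 some } c_0>0. \label{P}
\end{equation}
No upper bound is placed on $d_j$. Call $Q\in\N$ {\it admissible} if
$\sum_{Q\nmid j}d_j/j<\infty$. For such $Q$, take independent Poisson
variables $\xi_j$ with means $d_j/j$ and put
\[
 \varpi_Q(n)=Q\,P\bigg(\sum_{Q\nmid j}j\xi_j\equiv n \pmod Q\bigg).
\]
This function has period $Q$. It is positive by our assumption on the
greatest common divisor, and $\varpi_1\equiv1$. If $Q$ is admissible,
the lower density of $\cS$ is at most $1/Q$. Hence, under (\ref{P}),
there is a largest admissible $Q$, and for it we write
$\varpi=\varpi_Q$. Finally, let
$c_\theta=\re^{-\gamma\theta}/\Gamma(\theta)$, where $\gamma$ is
Euler's constant.

\begin{thm}\label{T2}
Let $0<\rho<\infty$ and $0<\theta<\infty$, and assume $(\ref{P})$.
Then $\bar V_n\Ra\PD(\theta)$ if and only if $(\ref{C})$ holds and
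\begin{equation}
 \lim_{\e\to0}\limsup_{n\to\infty}\frac1{G(n)}
 \sum_{0\leq k\leq\e n}d_{n-k}\frac{G(k)}{k+1}=0. \label{B}
\end{equation}
In that case,
\begin{equation}
 D_n\rho^n\sim c_\theta\,\varpi(n)\,G(n)/n. \label{Dn}
\end{equation}
\end{thm}

Condition (\ref{B}) forbids a giant component along a subsequence of
orders. It does not follow from (\ref{C}) and (\ref{P}) in general:
for $\theta<a<1$, take $d_j=\theta+j^a$ if $j$ is a power of 2, and
$d_j=\theta$ otherwise. In most cases, however, it is automatic. We
write $f\ll g$ for $f=\rO(g)$, and $f\asymp g$ for $f\ll g\ll f$.

\begin{cor}\label{c1}
Let $0<\rho<\infty$ and $0<\theta<\infty$. In each of the following
cases, $(\ref{C})$ is necessary and sufficient for
$\bar V_n\Ra\PD(\theta)$, and it implies $(\ref{Dn})$:
\begin{itemize}
\item[$(a)$] $d_j\ll1$ or, more generally,
$\sum_{j\leq x}d_j^p\ll x$ for some $p>\max\{1,1/\theta\}$;
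\item[$(b)$] $\theta>1$ and $(\ref{P})$ holds.
\end{itemize}
\end{cor}

\begin{cor}\label{c2}
In a weakly logarithmic assembly, $V_{n1}$ has a limit law if and
only if $x^{-1}\sum_{j\leq x}d_j$ has a limit $\theta$. Then
$\bar V_n\Ra\PD(\theta)$.
\end{cor}

This confirms the remark from \cite{BN} and identifies the form of
convergence that is needed. It also answers in the negative a
question of M.~Lugo \cite[Section 2]{Lu}, who expected the relation
$\log D(z)\sim\theta\log(1/(1-z))$ to yield a limit law for the
normalized length of the cycle containing a given point. That
relation holds for $j\lambda_j=1+\frac12\sin\log j$. Here the
Ces\`aro means oscillate, so $q_n$, which is the mean of that
normalized length, has no limit.

\begin{cor}\label{c3}
Let $A\subset\N$ have greatest common divisor $1$, and choose
uniformly a permutation of $n$ points with all cycle lengths in $A$.
Its longest cycle length, divided by $n$, has a nondegenerate limit
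law if and only if $A$ has an asymptotic density $\theta>0$. Then
$\bar V_n\Ra\PD(\theta)$, and the number of these permutations is
\[
 \big(1+\ro(1)\big)\,c_\theta\,\varpi(n)\,(n-1)!\,
 \exp\bigg\{\sum_{j\in A,\ j\leq n}\frac1j\bigg\}.
\]
\end{cor}

The results also apply to multisets, that is, to additive
arithmetical semigroups. There the Poisson--Dirichlet law forces an
averaged prime number theorem.

\begin{cor}\label{c4}
Suppose there are $m_j\in\Z_+$ types of objects of size $j$, the
sizes that occur having greatest common divisor $1$. Choose uniformly
a multiset of total size $n$. If its ordered sizes, divided by $n$,
converge in law to $\PD(\theta)$ with $0<\theta<\infty$, then
$\sum_{j\leq x}jm_j\rho^j\sim\theta x$ for some $0<\rho<1$. The
converse is true if $jm_j\rho^j\ll1$.
\end{cor}

We return to arbitrary assemblies. With no further hypothesis,
Condition (\ref{C}) is sufficient for almost all orders. The weights
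used below satisfy $\sum_{n\leq x}D_n\rho^n/G(n)\sim c_\theta\log x$.
When (\ref{Dn}) holds, they are of order $1/n$.

\begin{thm}\label{T3}
Let $0<\rho<\infty$, and let $(\ref{C})$ hold with $0<\theta<\infty$.
There is a set $\cE\subset\N$ such that
\[
 \sum_{n\leq x,\ n\in\cE}\frac{D_n\rho^n}{G(n)}=\ro(\log x)
\]
and $\bar V_n\Ra\PD(\theta)$ as $n\to\infty$, $n\notin\cE$.
\end{thm}

The exceptional set cannot be removed.

\begin{thm}\label{T4}
For every $0<\theta<\infty$, there is an assembly with $\rho=1$ which
satisfies $(\ref{C})$ and for which $V_{n1}$ has no limit law.
\end{thm}

For $\theta>1$, Condition (\ref{C}) implies (\ref{B}), so Theorem
\ref{T4} also shows that (\ref{P}) cannot be omitted from Theorem
\ref{T2}. We do not give a criterion in terms of $\lambda_j$ for
convergence along all orders when (\ref{P}) fails, nor for the
degenerate values $\theta=0,\infty$.

Several ingredients of the proofs have predecessors. Lemma \ref{L2}
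is an asymptotic form of McCloskey's characterization of
$\PD(\theta)$ (see \cite{Pi}). The differential equation that yields
(\ref{C}) is the one in E.~Lukacs' characterization of the gamma law
\cite{Lk}. Formula (\ref{Dn}) is of the type of E.~Wirsing's mean
value theorem \cite{Wi}, and the Fourier analysis behind it is in the
spirit of \cite{EM-02} and \cite{EM-09}. Condition (\ref{B})
resembles the criterion for the strong renewal theorem in \cite{CD}.
The proof of Theorem \ref{T3} was suggested by T.~Tao's entropy
decrement argument \cite{Ta}.

We use the standard properties of regularly varying functions
\cite[Chapter 1]{BGT}. In particular, {\it Karamata's theorem} states
that if $a_k\geq0$ and $\sum_ka_k\re^{-k/x}\sim g(x)$, where $g$
varies regularly with index $\alpha>0$, then
$\sum_{k\leq x}a_k\sim g(x)/\Gamma(1+\alpha)$. We also use {\it
Kronecker's lemma}: if $a_j\geq0$ and $\sum_ja_j/j<\infty$, then
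$\sum_{j\leq x}a_j=\ro(x)$.

\section{Proof of Theorem \ref{T1}}

Let $\bar e_j$ be the $j$th unit vector. By (\ref{law}), for every
function $f\geq0$,
\begin{equation}
 \E_n\big[k_j\,f(\bar k-\bar e_j)\big]
 =\lambda_j\frac{D_{n-j}}{D_n}\,\E_{n-j}f(\bar k), \label{del}
\end{equation}
where the right-hand side is zero if $D_{n-j}=0$. Let $J_n$ be the
size of the component containing a uniformly chosen point, and put
$W_n=J_n/n$. Then
\begin{equation}
 P(J_n=j)=\frac{j\lambda_jD_{n-j}}{nD_n}, \label{J}
\end{equation}
and, given $J_n=j$, the remaining components have the law $\mu_{n-j}$.

Repeat the selection among the remaining points. Let $W_n^{(i)}$ be
the fraction of them taken by the $i$th selected component, or $0$ if
none remain. After $m$ steps, the unselected components have total
relative size $\prod_{i\leq m}(1-W_n^{(i)})$, and
$\prod_{i\leq m}(1-\beta_i)\to0$ almost surely. Consequently, along
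any sequence of orders, $\bar V_n\Ra\PD(\theta)$ follows from
\begin{equation}
 \big(W_n^{(1)},\dots,W_n^{(m)}\big)\Ra(\beta_1,\dots,\beta_m)
 \quad\text{for every } m. \label{GEM}
\end{equation}

\begin{lem}\label{L1}
If $V_{n1}$ has a limit law $F$, then $\bar V_n$ has a limit law.
\end{lem}

\begin{proof}
The map $\phi_t(v)=((v_i-t)_+)_{i\geq1}$ is continuous on $\nabla$
and moves each point by at most $t$. It therefore suffices to prove
that $\phi_{1/k}(\bar V_n)$ has a limit law for each $k\in\N$. This
is trivial for $k=1$. Put $t=1/k$ and $t'=1/(k+1)$, and assume that
$\phi_t(\bar V_n)$ has the limit law $R$. Let $V$ be the limit in law
of a subsequence of $\bar V_n$. We will show that the law of
$\phi_{t'}(V)$ is determined by $F$ and $R$. By compactness, this
completes the induction.

If $v\in\nabla$ and $0<v_i<1$, let $v^{(i)}\in\nabla$ be obtained by
deleting the $i$th entry and dividing the others by $1-v_i$. Let $g$
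be continuous with compact support in $(0,1)$, and let $f$ be
continuous on $\nabla$. Then $\sum_ig(v_i)f(\phi_t(v^{(i)}))$ is a
continuous function of $v$. By (\ref{del}), its mean at $\bar V_n$ is
\[
 \sum_jg(j/n)\,\E_nk_j\cdot\E_{n-j}f\big(\phi_t(\bar V_{n-j})\big).
\]
Here $n-j\to\infty$ uniformly over the nonzero terms. The limit along
our subsequence is therefore $\int g\,\rd\Lambda\int f\,\rd R$, where
$\Lambda$ is the mean measure of the entries of $V$ lying in $(0,1)$.
Such products of test functions determine a locally finite measure.
Hence
\begin{equation}
 \E\sum_{i:\,0<V_i<1}H\big(V_i,\phi_t(V^{(i)})\big)
 =\iint H(x,w)\,\Lambda(\rd x)R(\rd w) \label{Camp}
\end{equation}
for every measurable $H\geq0$.

Suppose that $t'<v_i<1$. Any other entry of $v$ exceeding $t'$
becomes an entry of $v^{(i)}$ exceeding $t'/(1-t')=t$. Thus
\[
 \phi_{t'}(v)=\Psi\big(v_i,\phi_t(v^{(i)})\big),
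\]
where $\Psi(x,w)$ is the nonincreasing rearrangement of $x-t'$ and of
the numbers $((1-x)(w_l+t)-t')_+$ with $w_l>0$, followed by zeros. If
$x-t'$ is the largest entry of $\Psi(x,w)$, let $\chi(x,w)$ be the
reciprocal of its multiplicity. Otherwise let $\chi(x,w)=0$. The sum
of $\chi(v_i,\phi_t(v^{(i)}))$ over the $i$ with $t'<v_i<1$ equals
${\bf1}\{t'<v_1<1\}$, and only indices with $v_i=v_1$ contribute. By
(\ref{Camp}), for measurable $f\geq0$,
\[
 \E\big[f(\phi_{t'}(V));\,t'<V_1<1\big]
 =\int_{(t',1)}\Lambda(\rd x)\int\chi(x,w)f(\Psi(x,w))\,R(\rd w).
\]
Taking functions of the first coordinate, we see that
$F(\rd x)=c(x)\Lambda(\rd x)$ on $(t',1)$, where
$c(x)=\int\chi(x,w)R(\rd w)$. If $c(x)=0$, the inner integral above
vanishes. Elsewhere we may replace $\Lambda(\rd x)$ by
$F(\rd x)/c(x)$. So the right-hand side depends only on $F$, $R$ and
$f$. Finally, $\phi_{t'}(V)=(0,0,\dots)$ if $V_1\leq t'$, and
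$V=(1,0,\dots)$ if $V_1=1$. The probabilities of these two events are
given by $F$.
\end{proof}

\begin{lem}\label{L2}
If $q_n\to1/(1+\theta)$ with $0<\theta<\infty$, then $W_n\Ra\beta$
and $(\ref{GEM})$ holds.
\end{lem}

\begin{proof}
For integers $p\geq2$, put
$s_p(n)=\E_n\sum_iV_{ni}^p=\E W_n^{p-1}$ and $s_p(0)=0$. Separating
the selected component from the others, we obtain
\begin{equation}
 s_p(n)=\E W_n^p+\E\big[(1-W_n)^ps_p(n-J_n)\big]. \label{rec}
\end{equation}
Let $b_p=\E\beta^p=p!/((\theta+1)\cdots(\theta+p))$. By assumption,
$\E W_n=q_n\to b_1$. Suppose that $\E W_n^i\to b_i$ for all
$i\leq p-1$, so that in particular $s_p(n)\to b_{p-1}$. Either
$n-J_n\geq\sqrt n$ or $1-W_n\leq n^{-1/2}$. Hence (\ref{rec}) gives
\[
 b_{p-1}=\E W_n^p+b_{p-1}\E(1-W_n)^p+\ro(1).
\]
Since $\E(1-\beta)^p=\theta/(\theta+p)$, we also have
$b_{p-1}=b_p+b_{p-1}\E(1-\beta)^p$. Subtract the two equations and
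expand the $p$th powers. By the induction hypothesis,
\[
 \big(1+(-1)^pb_{p-1}\big)\big(\E W_n^p-b_p\big)=\ro(1).
\]
As $b_{p-1}<1$, we get $\E W_n^p\to b_p$. All moments converge, so
$W_n\Ra\beta$. In particular, $n-J_n\to\infty$ in probability. The
remaining components have the law $\mu_{n-J_n}$, and (\ref{GEM})
follows by induction on $m$.
\end{proof}

\begin{lem}\label{L3}
If $W_n\Ra\beta$, then $\rho>0$. If also $\rho<\infty$, then
$D(\rho)=\infty$.
\end{lem}

\begin{proof}
Choose $\e>0$ and $n_1$ such that $P(\e\leq W_n\leq1-\e)\geq1/2$ for
$n\geq n_1$. By (\ref{J}) and the inequality $\lambda_j\leq D_j$,
\[
 D_n\leq2\sum_{\e n\leq j\leq(1-\e)n}D_jD_{n-j},\qquad n\geq n_1.
\]
Take an integer $a\geq n_1$, put $b=\lceil a/\e\rceil$, and let
$S_N(x)=\sum_{a\leq n\leq N}D_nx^n$ for $x>0$. If $b<n\leq N$, then
both $j$ and $n-j$ in the last sum lie in $[a,N-1]$. Hence
\[
 S_N(x)\leq S_b(x)+2S_{N-1}(x)^2,\qquad N>b.
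\]
If $S_b(x)\leq1/8$, induction gives $S_N(x)\leq1/4$ for all $N$, and
so $x\leq\rho$. This applies to small $x$, whence $\rho>0$.

Now suppose that $\rho<\infty$ and $D(\rho)<\infty$. Choose $a$ so
large that $\sum_{n\geq a}D_n\rho^n<1/8$. Since $S_b$ is a
polynomial, $S_b(x)\leq1/8$ for some $x>\rho$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly $(iii)$ implies $(i)$. The function $\sum_iv_i^2$ is
continuous on $\nabla$, so $(i)$ implies $(ii)$ by Lemma \ref{L1}.
Assume $(ii)$ and write the limit as $q=1/(1+\theta)$ with
$\theta\in[0,\infty]$. If $\theta$ is $0$ or $\infty$, then $(iii)$
follows from $v_1^2\leq\sum_iv_i^2\leq v_1$. Otherwise it follows
from Lemma \ref{L2}.

Let $0<\theta<\infty$. Lemmas \ref{L2} and \ref{L3} apply. For
$u<\log\rho$, put $K(u)=\sum_jj\lambda_j\re^{ju}$. By (\ref{del}),
$n^2q_nD_n=\sum_jj^2\lambda_jD_{n-j}$. Therefore
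\begin{gather*}
 \sum_nq_nn^2D_n\re^{nu}=D(\re^u)K'(u),\\
 \sum_nn^2D_n\re^{nu}=D(\re^u)\big(K'(u)+K(u)^2\big).
\end{gather*}
As $u\uparrow\log\rho$, each fixed term of the second series is
negligible compared with the whole series. For finite $\rho$, this is
because $D(\rho)=\infty$. For $\rho=\infty$, it is because infinitely
many $D_n$ are positive. Consequently,
\begin{equation}
 \frac{K'(u)}{K'(u)+K(u)^2}\to q,\qquad u\uparrow\log\rho, \label{ode}
\end{equation}
that is, $(1/K)'\to-1/\theta$. Since $1/K>0$, this rules out
$\rho=\infty$. Further, $K(u)\geq\log D(\re^u)\to\infty$, and
integration gives $1/K(u)\sim(\log\rho-u)/\theta$. In other words,
$\sum_jd_j\re^{-j/x}\sim\theta x$, and (\ref{C}) follows from
Karamata's theorem.
\end{proof}

\section{Proof of Theorem \ref{T2} and its Corollaries}

Replacing $\lambda_j$ by $\lambda_j\rho^j$, we may assume that
$\rho=1$ and $d_j=j\lambda_j$. Condition (\ref{C}) implies
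\begin{equation}
 \frac1x\sum_jd_jf(j/x)\to\theta\int_0^\infty f(u)\,\rd u \label{Ces}
\end{equation}
for every bounded piecewise continuous $f$ that decays exponentially.
If $Q$ is admissible, Kronecker's lemma gives
$\sum_{j\leq x,\,Q\nmid j}d_j=\ro(x)$. So (\ref{Ces}) remains true
when $j$ is restricted to the multiples of $Q$.

\begin{lem}\label{L4}
Assume $(\ref{C})$. Then $G$ varies regularly with index $\theta$,
and $D(\re^{-1/x})\sim\re^{-\gamma\theta}G(x)$. For every admissible
$Q$ and every residue $a$,
\begin{equation}
 \sum_{k\leq x,\ k\equiv a\ ({\rm mod}\ Q)}D_k\sim
 \frac{c_\theta\varpi_Q(a)}{\theta Q}\,G(x). \label{Kar}
\end{equation}
\end{lem}

\begin{proof}
The first two claims follow from (\ref{Ces}) with
$f(u)={\bf1}\{1<u\leq y\}/u$, $y>1$, and with
$f(u)=(\re^{-u}-{\bf1}\{u\leq1\})/u$. The integral of the latter
function is $-\gamma$.

Take independent Poisson variables $\xi_j'$ with means
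$\lambda_j\re^{-j/x}$. The sum $\sum_jj\xi_j'$ equals $k$ with
probability $D_k\re^{-k/x}/D(\re^{-1/x})$. Its residue modulo $Q$
depends only on the $\xi_j'$ with $Q\nmid j$. As $x\to\infty$, their
joint law tends in total variation to that of the corresponding
$\xi_j$, because $Q$ is admissible. Thus
\[
 \sum_{k\equiv a\ ({\rm mod}\ Q)}D_k\re^{-k/x}\sim
 Q^{-1}\varpi_Q(a)\re^{-\gamma\theta}G(x).
\]
Karamata's theorem now gives (\ref{Kar}).
\end{proof}

Until Theorem \ref{T2} is proved, we assume (\ref{C}) and (\ref{P}),
and $Q$ is the largest admissible integer. Put
\[
 \tD_k=c_\theta\varpi(k)\frac{G(k)}{k+1},\qquad k\geq0.
\]

\begin{lem}\label{L5}
As $n\to\infty$,
\[
 \sup_{t\in\R}\bigg|\sum_{k\geq0}(D_k-\tD_k)\re^{-k/n+ikt}\bigg|
 =\ro\big(G(n)\big).
\]
\end{lem}

\begin{proof}
It is enough to take $t=t_n$ along a sequence $n\to\infty$ and to
prove the estimate along some subsequence. We may thus assume that
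$t_n=2\pi a/Q+\tau_n$, where $a$ is a fixed integer,
$|\tau_n|\leq\pi/Q$, $\tau_n\to\tau$, and $n\tau_n$ has a finite or
infinite limit.

Fix a residue $b$. At the points $k/n$ with $k\equiv b\pmod Q$, place
the masses $D_k\re^{-k/n}/G(n)$, or else the masses
$\tD_k\re^{-k/n}/G(n)$. By Lemma \ref{L4} and regular variation, both
finite measures converge weakly to the measure with density
$c_\theta Q^{-1}\varpi(b)u^{\theta-1}\re^{-u}$ on $(0,\infty)$. For
these $k$, we have
$\re^{ikt_n}=\re^{2\pi iab/Q}\re^{i(n\tau_n)(k/n)}$. This proves the
claim if $n\tau_n$ has a finite limit.

Now let $n|\tau_n|\to\infty$. We show that the parts with $\tD_k$ and
with $D_k$ are both $\ro(G(n))$. Given $\e>0$, regular variation
provides a step function $g$ with compact support such that, for
large $n$,
\[
 \sum_k\Big|\frac{G(k)}{k+1}\re^{-k/n}-\frac{G(n)}ng(k/n)\Big|
 \leq\e G(n).
\]
A sum of $\re^{ikt_n}$ over a progression with difference $Q$ is
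$\rO(1/|\tau_n|)=\ro(n)$. This settles the part with $\tD_k$.

For the other part, put
$\Sigma_n(t)=\sum_{j\leq n}\lambda_j(1-\cos jt)$. Then
\[
 \big|D(\re^{-1/n+it})\big|\leq
 D(\re^{-1/n})\exp\big\{-\Sigma_n(t)/\re\big\},
\]
and it suffices to prove that $\Sigma_n(t_n)\to\infty$. If $\tau=0$,
then, for fixed $T>0$ and large $n$, (\ref{Ces}) gives
\[
 \Sigma_n(t_n)\geq\sum_{j\leq T/|\tau_n|,\ Q\mid j}
 \lambda_j(1-\cos j\tau_n)\to\theta\int_0^T\frac{1-\cos u}{u}\,\rd u.
\]
The limit is arbitrarily large with $T$.

If $\tau\neq0$, then $t_n\to t\notin(2\pi/Q)\Z$. By Fatou's lemma, we
need only check that $\Sigma_\infty(t)=\infty$. Suppose first that
$t/2\pi$ is rational, with reduced denominator $Q'$. Then
$Q'\nmid Q$. The least common multiple of two admissible integers is
admissible, so $Q'$ is not admissible. As $1-\cos jt\gg1$ for
$Q'\nmid j$, the series diverges. If $t/2\pi$ is irrational, the
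density of $\{j:\ 1-\cos jt<\e\}$ tends to zero with $\e$, by
equidistribution. For small $\e$, the part of $\cS$ outside this set
has positive lower density. Since $\lambda_j\geq c_0/j$ there, the
series again diverges.
\end{proof}

Introduce the notation
\[
 r_k=\frac{D_k}{\tD_k},\qquad U_n=\max_{k\leq n}r_k,\qquad
 p_n(j)=\frac{d_j\tD_{n-j}}{n\tD_n},\quad 1\leq j\leq n.
\]
By (\ref{J}),
\begin{equation}
 r_n=\sum_{j\leq n}p_n(j)r_{n-j},\qquad
 P(J_n=j)=p_n(j)\frac{r_{n-j}}{r_n}. \label{r}
\end{equation}
Fix $0<\e\leq1/2$. Uniformly in $j\leq(1-\e)n$, the ratio
$\tD_{n-j}/\tD_n$ is bounded, and it equals
$(1-j/n)^{\theta-1}+\ro(1)$ if $Q\mid j$. Hence, for continuous $f$,
\begin{equation}
 \sum_{j\leq(1-\e)n}p_n(j)f(j/n)\to
 \theta\int_0^{1-\e}f(u)(1-u)^{\theta-1}\,\rd u. \label{pn}
\end{equation}
For $f\equiv1$, the limit is $1-\e^\theta$. The remaining values of
$j$ are measured by
\[
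 \eta(\e)=\limsup_{n\to\infty}\frac1{U_n}
 \sum_{(1-\e)n<j\leq n}p_n(j)r_{n-j}.
\]

\begin{prop}\label{P1}
If $\eta(\e)\to0$ as $\e\to0$, then $r_n\to1$ and $W_n\Ra\beta$.
\end{prop}

\begin{proof}
We split off a well spread part of the weights $p_m(j)$. Put
$\cS_n=\cS\cap[1,n/4]$ and, for $n/2\leq m\leq n$, set
\[
 p^*_m(j)=\frac{c_0\tD_{m-j}}{m\tD_m}\,{\bf1}\{j\in\cS_n\},\qquad
 s_m=\sum_jp^*_m(j).
\]
These quantities also depend on $n$. We have $p_m^*(j)\leq p_m(j)$,
and $p_m^*(j)\asymp1/n$ on $\cS_n$. By (\ref{P}), there is
$0<\delta<1$ such that $s_m\geq\delta$ for all these $m$ and all
large $n$.

We first show that $r_n$ is bounded. By (\ref{Kar}),
\[
 \sum_jp_n^*(j)r_{n-j}\ll G(n)^{-1}\sum_{k\leq n}D_k\ll1 .
\]
Fix $\e$ with $\eta(\e)<\delta/4$. From (\ref{r}) and (\ref{pn}), for
large $n$,
\[
 r_n\leq C+\big(1-\delta+\ro(1)\big)U_n+\delta U_n/4
 \leq C+(1-\delta/2)U_n.
\]
Applying this to the $n$ for which $r_n=U_n$, we find that
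$U:=\sup_nr_n<\infty$.

Let $\kappa=\limsup_n|r_n-1|$, and put
\[
 Z_m=\sum_jp_m^*(j)(r_{m-j}-1)
 =\frac{c_0}{m\tD_m}\sum_{j\in\cS_n}\big(D_{m-j}-\tD_{m-j}\big).
\]
By (\ref{r}) and (\ref{pn}), the difference between $r_m-1$ and
$\sum_{j\leq(1-\e)m}p_m(j)(r_{m-j}-1)$ is at most
$\e^\theta+U\eta(\e)+\ro(1)$ in absolute value. In the last sum,
write $p_m=p_m^*+(p_m-p_m^*)$. The second part has total mass at most
$1-s_m+\ro(1)$. As $\e$ is arbitrary, we obtain
\begin{equation}
 |r_m-1|\leq|Z_m|+\kappa(1-s_m)+\ro(1) \label{contr}
\end{equation}
uniformly in $n/2\leq m\leq n$.

The numbers $\re^{-m/n}\sum_{j\in\cS_n}(D_{m-j}-\tD_{m-j})$ form the
convolution of the sequences $\re^{-j/n}{\bf1}\{j\in\cS_n\}$ and
$\re^{-k/n}(D_k-\tD_k)$. By Parseval's identity and Lemma \ref{L5},
the sum of their squares is $\ro(nG(n)^2)$. Since
$m\tD_m\asymp G(n)$, Cauchy's inequality gives
\[
 \sum_{n/2\leq m\leq n}|Z_m|=\ro(n).
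\]
Now apply (\ref{contr}) with $m=n-j$, $j\in\cS_n$, and recall that
$p_n^*(j)\ll1/n$. This yields
\[
 |Z_n|\leq\sum_jp_n^*(j)|r_{n-j}-1|\leq s_n\kappa(1-\delta)+\ro(1).
\]
Inserting this into (\ref{contr}) with $m=n$, we get
\[
 |r_n-1|\leq\kappa(1-\delta s_n)+\ro(1)\leq\kappa(1-\delta^2)+\ro(1).
\]
Hence $\kappa=0$. By (\ref{r}) and (\ref{pn}), the law of $W_n$
restricted to $[0,1-\e]$ now converges to that of $\beta$ for every
$\e$. Therefore $W_n\Ra\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (\ref{C}) and (\ref{B}). Since
\[
 \sum_{(1-\e)n<j\leq n}p_n(j)\ll
 \frac1{G(n)}\sum_{0\leq k\leq\e n}d_{n-k}\frac{G(k)}{k+1},
\]
we have $\eta(\e)\to0$. Proposition \ref{P1} gives (\ref{Dn}) and
$q_n=\E W_n\to1/(1+\theta)$. So $\bar V_n\Ra\PD(\theta)$ by Theorem
\ref{T1}.

Conversely, let $\bar V_n\Ra\PD(\theta)$. Then (\ref{C}) holds by
Theorem \ref{T1}, and $W_n\Ra\beta$ by Lemma \ref{L2}. By (\ref{r}),
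the sum in the definition of $\eta(\e)$ equals $r_nP(W_n>1-\e)$.
Hence $\eta(\e)\leq\e^\theta$, and Proposition \ref{P1} gives
$D_n\sim\tD_n$. Choose $n_0$ such that $G(k)/(k+1)\ll D_{k+n_0}$ for
all $k\geq0$, and put $n'=n+n_0$. By (\ref{J}),
\[
 \sum_{0\leq k\leq\e n}d_{n-k}\frac{G(k)}{k+1}\ll
 n'D_{n'}P\big(J_{n'}\geq(1-\e)n\big)\ll
 G(n)\big(\e^\theta+\ro(1)\big).
\]
This proves (\ref{B}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Necessity is contained in Theorem \ref{T1}. Assume (\ref{C}). In case
$(a)$, let $p'$ be the exponent conjugate to $p$, and take
$c_0=\theta/2$. H\"older's inequality gives
$x\ll\sum_{j\leq x,\,j\in\cS}d_j\ll x^{1/p}|\cS\cap[1,x]|^{1/p'}$,
which is (\ref{P}). Since $(\theta-1)p'>-1$, it also shows that, for
fixed $\e$ and large $n$, the sum in (\ref{B}) is
\[
 \ll n^{1/p}\bigg(\sum_{k\leq\e n}\Big(\frac{G(k)}{k+1}\Big)^{p'}
 \bigg)^{1/p'}\ll\e^{\theta-1/p}G(n).
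\]
In case $(b)$, we have
$\max_{k\leq\e n}G(k)/(k+1)\sim\e^{\theta-1}G(n)/n$ and
$\sum_{j\leq n}d_j\ll n$. So (\ref{B}) holds in both cases, and
Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
By Theorem \ref{T1} and Corollary \ref{c1}, it only remains to
exclude $q_n\to q\in\{0,1\}$. Here $D(1)=\infty$, which is all that
the derivation of (\ref{ode}) requires. But $K(u)\asymp1/|u|$ and
$K'(u)\asymp1/u^2$ as $u\uparrow0$. Hence $0<q<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
We have $\lambda_j={\bf1}\{j\in A\}/j$, and the number of the
permutations is $n!D_n$. If $A$ is finite, then $\rho=\infty$, and
Theorem \ref{T1} excludes a nondegenerate limit. Otherwise $\rho=1$
and $d_j={\bf1}\{j\in A\}$. Apply Theorem \ref{T1} and Corollary
\ref{c1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
Consider the assembly with $\lambda_l=\sum_{jk=l}m_j/k$; we do not
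normalize $\rho$ in this proof. Independently for each component of
size $l$, choose a type $t$ and an integer $k$ with $k|t|=l$, each
such pair having probability $1/(k\lambda_l)$. Here $|t|$ is the size
of $t$. Replace the component by $k$ copies of $t$. The result is a
uniform multiset, because
\[
 \prod_t\big(1-y_tz^{|t|}\big)^{-1}
 =\exp\bigg\{\sum_t\sum_{k\geq1}\frac{y_t^kz^{k|t|}}k\bigg\}.
\]

Suppose that the multiset has the limit $\PD(\theta)$. The entries of
the limit are distinct and sum to 1 almost surely. So, for fixed $m$
and with probability tending to 1, each of the $m$ largest sizes
occurs only once and is therefore the size of an unsplit component.
For large $m$, the other sizes have a small total. Hence the assembly
has the same limit, and (\ref{C}) holds with
$d_l=\rho^l\sum_{j\mid l}jm_j$. Some $m_j$ is positive, so
$\rho\leq1$. If $\rho=1$, then
$\sum_jm_jj\lfloor x/j\rfloor\sim\theta x$, which forces
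$\sum_jm_j<\infty$. The sizes in the multiset would then be bounded,
which is impossible. Thus $\rho<1$. Also $m_j\rho^j\leq d_j/j\ll1$,
whence
\begin{equation}
 0\leq d_l-lm_l\rho^l\ll l^2\rho^{l/2}. \label{mult}
\end{equation}
The asserted asymptotic formula follows.

Under the hypotheses of the converse, (\ref{mult}) again holds. By
Corollary \ref{c1}, the assembly has the limit $\PD(\theta)$ and
satisfies (\ref{Dn}). By (\ref{del}) and (\ref{mult}), the expected
number of components of size $l>\e n$ that are split with $k\geq2$ is
$\ll n^C\rho^{\e n/2}\to0$ for some constant $C$. So the multiset has
the same limit.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Again let $\rho=1$. We randomize the order. For real $N\geq1$, put
$K_N=\sum_jd_j\re^{-j/N}$, so that $K_N\sim\theta N$. Take
independent variables $X=X_N$ and $L=L_N$ with
\[
 P(X=n)=\frac{D_n\re^{-n/N}}{D(\re^{-1/N})},\qquad
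 P(L=j)=\frac{d_j\re^{-j/N}}{K_N},
\]
and set $Y=Y_N=X+L$. Then $\E X=K_N$ and $\E X^2\ll N^2$. By
(\ref{J}),
\begin{equation}
 P(Y=n)=\frac{nP(X=n)}{K_N},\qquad P(L=j\mid Y=n)=P(J_n=j). \label{Y}
\end{equation}
Lemma \ref{L4} and (\ref{Ces}) give the limits of the Laplace
transforms, and we find that $(X/N,L/N)\Ra(X',L')$. Here $X'$ and
$L'$ are independent gamma variables with unit scale and with shapes
$\theta$ and $1$. Put $Y'=X'+L'$. The ratio $L'/Y'$ is independent of
$Y'$ and has the law of $\beta$.

We must show that the exact value of $Y$ usually carries little
information about $L/Y$. Write $H$ for the entropy and $I$ for the
mutual information. We use three standard facts (see \cite{PW}): the
chain rule for $I$; its lower semicontinuity under weak convergence
of joint laws; and Pinsker's inequality, by which the total variation
distance is at most the square root of half the relative entropy.

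Put $I_N=I(L;Y)=H(Y)-H(X)$, and let $\psi=\Gamma'/\Gamma$. The gamma
law with shape $a$ has differential entropy
$a+\log\Gamma(a)+(1-a)\psi(a)$. Hence
\[
 I_\infty:=I(L';Y')=1/\theta+\log\theta-\psi(\theta+1).
\]

\begin{lem}\label{L6}
As $N\to\infty$,
\[
 \frac{\rd H(X_N)}{\rd\log N}=
 \big(\theta+\ro(1)\big)\big(I_N-I_\infty+1/\theta+\ro(1)\big).
\]
\end{lem}

\begin{proof}
By (\ref{Y}), the derivative of $P(X=n)$ with respect to $\log N$ is
\[
 \frac{n-K_N}NP(X=n)=\frac{K_N}N\big(P(Y=n)-P(X=n)\big).
\]
The probabilities $P(X=n)$ decay exponentially in $n$, locally
uniformly in $N$, so the series for $H(X)$ can be differentiated
termwise. For $n\geq1$ with $D_n>0$, we have
$-\log P(X=n)=-\log P(Y=n)+\log(n/K_N)$. Therefore
\[
 \frac{\rd H(X_N)}{\rd\log N}
 =\frac{K_N}N\Big(H(Y)-H(X)+\E\log\frac Y{K_N}\Big).
\]
The second moments of $X/K_N$ are bounded, and so
\[
 \E\log\frac Y{K_N}=\E\Big[\frac X{K_N}\log\frac X{K_N}\Big]\to
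 \psi(\theta+1)-\log\theta=\frac1\theta-I_\infty. \qedhere
\]
\end{proof}

For a continuous $f\colon[0,1]\to[0,1]$, put
$\Delta_f(n)=\E f(W_n)-\E f(\beta)$.

\begin{lem}\label{L7}
Let $a_N=\E|\Delta_f(Y_N)|$. Then $\int_1^xa_N\,\rd N/N=\ro(\log x)$.
\end{lem}

\begin{proof}
Let $\zeta(n)\in\{-1,1\}$ be the sign of $\Delta_f(n)$. By (\ref{Y}),
\[
 a_N=\E\big[\zeta(Y)\big(f(L/Y)-\E f(\beta)\big)\big].
\]
Every sequence $N\to\infty$ has a subsequence along which
$(L/N,Y/N,\zeta(Y))\Ra(L',Y',\zeta')$ for some sign $\zeta'$. Along
it, lower semicontinuity and the chain rule give
\[
 \liminf I_N\geq I\big(L';(Y',\zeta')\big)
 =I_\infty+I(L';\zeta'\mid Y').
\]
Since $\E f(\beta)=\E[f(L'/Y')\mid Y']$, the inequalities of Pinsker
and Jensen yield
\[
 \lim a_N=\E\Big[\zeta'\Big(\E[f(L'/Y')\mid Y',\zeta']
 -\E[f(L'/Y')\mid Y']\Big)\Big]
 \leq\sqrt{I(L';\zeta'\mid Y')/2}.
\]
It follows that $I_N\geq I_\infty+2a_N^2-\ro(1)$ as $N\to\infty$. By
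Lemma \ref{L6},
\[
 \frac{\rd H(X_N)}{\rd\log N}\geq1+2\theta a_N^2-\ro(1).
\]
On the other hand, the geometric law has the largest entropy on
$\Z_+$ for a given mean. So
$H(X_x)\leq1+\log(1+K_x)=\log x+\rO(1)$. Integrating over
$1\leq N\leq x$, we get $\int_1^xa_N^2\,\rd N/N=\ro(\log x)$.
Cauchy's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For continuous $f_1,\dots,f_m\colon[0,1]\to[0,1]$, put
\[
 \Delta_{f_1,\dots,f_m}(n)=\E\prod_{i\leq m}f_i\big(W_n^{(i)}\big)
 -\prod_{i\leq m}\E f_i(\beta),
\]
where $W_0^{(i)}=0$. Conditioning on the first selected component and
using (\ref{Y}), we find that
\[
 \E|\Delta_{f_1,\dots,f_m}(Y)|\leq
 \E|\Delta_{f_1}(Y)|+\E|\Delta_{f_2,\dots,f_m}(X)|.
\]
For $0\leq g\leq1$ and $\e>0$, (\ref{Y}) also gives
$\E g(X)\leq P(X\leq\e K_N)+\e^{-1}\E g(Y)$. The probability here
tends to $P(X'\leq\e\theta)$, which is small with $\e$. By induction
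on $m$, Lemma \ref{L7} therefore holds for
$\Delta_{f_1,\dots,f_m}$ in place of $\Delta_f$.

Enumerate the functions $\Delta_{f_1,\dots,f_m}$ in which all $f_i$
are monomials as $\Delta^{(1)},\Delta^{(2)},\dots$, and put
$\Delta(n)=\sum_l2^{-l}|\Delta^{(l)}(n)|$. By (\ref{Y}) and Lemma
\ref{L4}, we have $P(Y_N=n)\gg D_n/G(n)$ for $n\leq N\leq2n$. Hence
\[
 \sum_{1\leq n\leq x}\frac{D_n}{G(n)}\Delta(n)\ll
 \int_1^{2x}\E\Delta(Y_N)\frac{\rd N}N=\ro(\log x).
\]
Choose a positive nonincreasing function $h(x)\to0$ such that the
left-hand side is at most $h(x)^2\log x$ for $x\geq2$. Let $\cE$
consist of the $n$ with $D_n=0$ or $\Delta(n)>h(n)$. Then
$\sum_{n\leq x,\,n\in\cE}D_n/G(n)\leq h(x)\log x$. Outside $\cE$, we
have $\Delta(n)\to0$, so all mixed moments in (\ref{GEM}) converge.
This proves the theorem.

Finally, (\ref{Kar}) with $Q=1$ gives
$\sum_{x<n\leq2x}D_n/G(n)\to c_\theta\log2$. This yields the formula
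for the total weight stated before the theorem.
\end{proof}

\section{Proof of Theorem \ref{T4}}

For $k\geq0$, let $m(k)=\lfloor\log_2\log_2(k+2)\rfloor$ and
$Q_k=2^{k-m(k)}$. Put $\lambda_1=1$ and
\[
 \lambda_j=\frac{\theta Q_k}j\,{\bf1}\{Q_k\mid j\},\qquad
 2^k<j\leq2^{k+1}.
\]
Over the $k$th block, the sum of $j\lambda_j$ is $\theta2^k$, and the
sum of $\lambda_j$ is at most $\theta$. Since $Q_k=\ro(2^k)$,
Condition (\ref{C}) holds with $\rho=1$. Since $Q_k\to\infty$, every
power of 2 is admissible.

\begin{lem}\label{L8}
For this sequence, and for any sequence obtained from it by
increasing finitely many terms, the ratio
\[
 \max_{x<k\leq2x}D_k\Big/\min_{4x<n\leq5x}D_n
\]
tends to infinity with $x$.
\end{lem}

\begin{proof}
Let $t_i=2\pi/2^i$, $i\geq2$. By (\ref{C}), the terms with $j\leq2^i$
contribute $\rO(1)$ to
$\Sigma_\infty(t_i)=\sum_j\lambda_j(1-\cos jt_i)$. The $k$th block
contributes nothing if $k-m(k)\geq i$. There are $\rO(1+\log\log i)$
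blocks with $k\geq i>k-m(k)$, and the modified terms add $\rO(1)$.
Hence $\exp\{-\Sigma_\infty(t_i)\}\gg(\log i)^{-C}$ for some constant
$C$.

Let $Q=2^l$. For $i\leq l$, the number $\exp\{-\Sigma_\infty(t_i)\}$
is the modulus of the Fourier coefficient at $t_i$ of the probability
law $\varpi_Q/Q$ on $\Z/Q\Z$. By Parseval's identity,
\[
 \max_a\varpi_Q(a)\geq\frac1Q\sum_{a\bmod Q}\varpi_Q(a)^2
 \gg\sum_{2\leq i\leq l}(\log i)^{-2C}\to\infty,\qquad l\to\infty.
\]
Apply (\ref{Kar}) on $(x,2x]$ to the residue class at which
$\varpi_Q$ is largest. As $l$ is arbitrary, we obtain
$(x/G(x))\max_{x<k\leq2x}D_k\to\infty$. With $Q=1$, the same formula
gives $\min_{4x<n\leq5x}D_n\ll G(x)/x$.
\end{proof}

We now modify the sequence in steps $i=1,2,\dots$. At step $i$, apply
Lemma \ref{L8} to the current sequence, with $x$ larger than the
orders $n_1,\dots,n_{i-1}$ chosen before. We obtain $k\in(x,2x]$ and
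$n_i\in(4x,5x]$ such that $D_k\geq4^iD_{n_i}$. Put $j=n_i-k$, so that
$1/2<j/n_i<4/5$, and increase $\lambda_j$ by $2^{-i}$. This leaves
$D_k$ unchanged and adds $2^{-i}D_k$ to $D_{n_i}$. By (\ref{del}),
the new assembly of order $n_i$ has a component of size $j$ with
probability at least
\[
 \frac{2^{-i}D_k}{D_{n_i}+2^{-i}D_k}\geq1-2^{-i},
\]
where $D_{n_i}$ denotes the old value. Later steps change only
parameters with indices greater than $n_i$, so they do not affect
$\mu_{n_i}$.

The increments are summable, and by Kronecker's lemma the final
sequence still satisfies (\ref{C}) with $\rho=1$. For it,
$\mu_{n_i}(1/2\leq V_{n_i1}\leq4/5)\to1$. Under no law
$\PD(\theta')$, $0\leq\theta'\leq\infty$, is the first coordinate
concentrated on $[1/2,4/5]$. By Theorem \ref{T1}, $V_{n1}$ has no
limit law. \qed

\end{document}
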